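\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Sharp Bounds for the Gromov-Wasserstein Distance\\ between Gaussian Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Salmona, Delon and Desolneux enclosed the squared Gromov-Wasserstein distance between two Gaussian distributions in an explicit interval, whose upper end is the cost of the best Gaussian plan. That plan was recently shown not to be optimal in general. We locate the true value in the interval. Its relative position, measured from the lower end, never exceeds $\kappa=\E[1/(1+Z^2)]=0.6556\ldots$, where $Z$ is a standard normal variable, and this constant is optimal. The position is also at least $c/m$ in dimension $m$, and at most $C/r$ when both covariance matrices have stable rank at least $r$. Both orders are optimal. Thus the lower end is asymptotically exact for large stable ranks, and the worst-case loss of the Gaussian plan on the distance is exactly a factor $\sqrt2$. Finally, we give a formula for the squared distance between any two Gaussian distributions whose error is at most a universal constant times the product of the operator norms of the covariance matrices.
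\end{abstract}

\section{Introduction}

Optimal transport compares two probability measures on the same Euclidean space by means of the Wasserstein distance
\[
W_2^2(\mu,\nu)=\inf_{X\sim\mu,\,Y\sim\nu}\E\|X-Y\|^2 .
\]
This distance is explicit between Gaussian measures. It is also explicit on the real line, where it is the $L^2$ distance between the quantile functions \cite{villani}. When $\mu$ lives on $\R^m$ and $\nu$ on $\R^n$, one can compare pairwise distances instead of positions. This leads to the Gromov-Wasserstein distance \cite{memoli,sturm}, which for squared Euclidean costs reads
\begin{equation}\label{eq:GW}\tag{GW}
GW_2^2(\mu,\nu)=\inf_{X\sim\mu,\,Y\sim\nu}\E\left[\left(\|X-\bar X\|^2-\|Y-\bar Y\|^2\right)^2\right],
\end{equation}
where $(\bar X,\bar Y)$ is an independent copy of $(X,Y)$. The problem is not convex and few exact values are known. Uniform measures on spheres are one example \cite{spheres}. The structure of the optimal plans is studied in \cite{vayer,dumont,huang}.

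Let $\mu=\mathcal N(m_0,\Sigma_0)$ and $\nu=\mathcal N(m_1,\Sigma_1)$, with $n\le m$. Let $a,b\in\R^m$ list the eigenvalues of $\Sigma_0$ and $\Sigma_1$ in non-increasing order, $b$ being completed by zeros. Salmona, Delon and Desolneux \cite[Theorems 3.1 and 4.1]{SDD} proved that $LGW_2^2\le GW_2^2\le GGW_2^2$, where
\begin{align}
LGW_2^2&=4(\tr\Sigma_0-\tr\Sigma_1)^2+4\|a-b\|^2+4(\|a\|-\|b\|)^2,\label{eq:LGW}\tag{LGW}\\
GGW_2^2&=4(\tr\Sigma_0-\tr\Sigma_1)^2+8\|a-b\|^2.\label{eq:GGW}\tag{GGW}
\end{align}
The upper bound is the least cost of a Gaussian plan, and they conjectured that it is the true value. Huang, Sun and Yang \cite[Theorem 2.3]{huang} disproved the conjecture: for non-singular covariance matrices, $GW_2=GGW_2$ only if $a$ and $b$ are proportional, which is the case where the two bounds coincide. Their theorem covers elliptical measures, but it is qualitative. Explicit Gaussian solutions do exist for the variants of \eqref{eq:GW} built on inner products \cite{SDD,le}. For \eqref{eq:GW} itself, the question that remains is the size of
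\begin{equation}\label{eq:rho}
\varrho(\mu,\nu)=\frac{GW_2^2-LGW_2^2}{GGW_2^2-LGW_2^2},
\end{equation}
defined when $a$ and $b$ are not proportional. The results above say that $0\le\varrho<1$.

We improve both bounds. Let $r_i=\|\Sigma_i\|_\F^2/\|\Sigma_i\|_\op^2$ be the stable rank of $\Sigma_i$, and let
\[
\kappa=\int_\R\frac{1}{1+z^2}\,\frac{e^{-z^2/2}}{\sqrt{2\pi}}\,dz=\sqrt e\int_1^\infty e^{-z^2/2}\,dz=0.655679\ldots
\]
We prove that
\begin{equation}\label{eq:main1}
\frac1{5000\,m}\ \le\ \varrho(\mu,\nu)\ \le\ \min\left\{\kappa,\ \frac{8}{\min(r_0,r_1)}\right\}.
\end{equation}
The constant $\kappa$ is optimal for all $m\ge2$ and $n\geq1$, and the other two terms have the optimal order. In particular, for large stable ranks the distance is asymptotically given by the lower bound of \cite{SDD}, at the opposite end from the conjectured value.

We also determine the squared distance up to a dimension-free error. Let $\mu_{\rm rad}$ and $\nu_{\rm rad}$ be the laws on $\R$ of $\|X-m_0\|^2-\tr\Sigma_0$ and $\|Y-m_1\|^2-\tr\Sigma_1$. These are centered weighted chi-square laws. Set
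\begin{equation}\label{eq:RGW}\tag{RGW}
RGW_2^2=4(\tr\Sigma_0-\tr\Sigma_1)^2+4\|a-b\|^2+2W_2^2(\mu_{\rm rad},\nu_{\rm rad}).
\end{equation}
We prove that for all Gaussian measures
\begin{equation}\label{eq:main2}
RGW_2^2\ \le\ GW_2^2\ \le\ RGW_2^2+208\,\|\Sigma_0\|_\op\|\Sigma_1\|_\op .
\end{equation}
For comparison, the length of the interval $[LGW_2^2,GGW_2^2]$ can be of order $\|\Sigma_0\|_\F\|\Sigma_1\|_\F$ \cite[Section 5.1]{SDD}.

Section \ref{sec:2} reduces \eqref{eq:GW} to a problem on couplings of two standard Gaussian vectors. Section \ref{sec:3} proves the lower bound in \eqref{eq:main1}. Section \ref{sec:4} proves the upper bound, by deforming the Gaussian plan along flows that preserve the Gaussian measure. Section \ref{sec:5} proves \eqref{eq:main2} by an entropy argument. Section \ref{sec:6} establishes the optimality statements. The lemmas are proved in the Appendix (Section \ref{sec:app}).

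\section*{Notations}
\begin{itemize}
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product. The Frobenius and operator norms are $\|\cdot\|_\F$ and $\|\cdot\|_\op$. For a random vector, $\|X\|_{L^p}=(\E\|X\|^p)^{1/p}$.
\item A vector is \emph{sorted} if its coordinates are non-negative and non-increasing. $\Gamma_m$ is the set of sorted unit vectors of $\R^m$.
\item $\Sigma_0$ and $\Sigma_1$ may be singular. We assume that they are non-zero, since otherwise there is only one plan. We omit the arguments $(\mu,\nu)$ when they are clear.
\item $\alpha=a/\|a\|$ and $\beta=b/\|b\|$, so that $r_0=\alpha_1^{-2}$ and $r_1=\beta_1^{-2}$. The angle between $\alpha$ and $\beta$ is $t\in[0,\pi/2)$, and $\delta=\|\alpha-\beta\|$. Thus $\delta^2=2(1-\cos t)$.
\item $\gamma=\mathcal N(0,I_m)$. A \emph{coupling} is a pair $(Z,Z')$ with $Z\sim\gamma$ and $Z'\sim\gamma$, not necessarily jointly Gaussian. We write $(\bar Z,\bar Z')$ for an independent copy and $C=\E[ZZ'^T]$. Note that $\|C\|_\op\le1$.
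\item For $h\in\R^m$, $q_h(z)=\sum_ih_i(z_i^2-1)$ and $p_h(z,\bar z)=\sum_ih_iz_i\bar z_i$. We have $\E[q_h(Z)q_k(Z)]=2\langle h,k\rangle$ and $\E[p_h(Z,\bar Z)p_k(Z,\bar Z)]=\langle h,k\rangle$.
\end{itemize}

\section{Derivation of a normalized problem}\label{sec:2}

To a coupling we attach the two defects
\[
V=\tfrac14\E\left[(q_\alpha(Z)-q_\beta(Z'))^2\right]\quad\text{and}\quad\Delta=\Delta_C(\alpha,\beta),\quad\text{where}\quad \Delta_C(u,v)=\langle u,v\rangle-\sum_{i,j}u_iv_jC_{ij}^2 .
\]
We set $\En=\En(\alpha,\beta)=\inf(V+\Delta)$ and $V_*=\inf V$, both infima being over all couplings. The next proposition is a normalized form of the decomposition in \cite{vayer} and \cite[Theorem 2.1]{SDD}.

\begin{prop}\label{prop:red}
We have
\begin{align*}
GW_2^2&=LGW_2^2+8\|a\|\|b\|\,\En,\\
RGW_2^2&=LGW_2^2+8\|a\|\|b\|\,V_*,\\
GGW_2^2&=LGW_2^2+8\|a\|\|b\|\,(1-\cos t).
\end{align*}
In particular $\varrho=\En/(1-\cos t)$ when $t>0$.
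\end{prop}

\begin{proof}
Up to isometries, and after adding independent coordinates for the zero eigenvalues, the transport plans are the laws of $X=(\sqrt{a_i}Z_i)_i$, $Y=(\sqrt{b_i}Z'_i)_i$, where $(Z,Z')$ is a coupling. Then $\|X-\bar X\|^2-\|Y-\bar Y\|^2$ is the sum of
\[
2(\tr\Sigma_0-\tr\Sigma_1),\quad q_a(Z)-q_b(Z'),\quad q_a(\bar Z)-q_b(\bar Z'),\quad -2\big(p_a(Z,\bar Z)-p_b(Z',\bar Z')\big).
\]
The second and third terms are centered and independent, and the fourth is centered conditionally on either copy. The four terms are therefore orthogonal. Since $\E[p_a(Z,\bar Z)p_b(Z',\bar Z')]=\sum a_ib_jC_{ij}^2$, the cost of the plan is
\[
4(\tr\Sigma_0-\tr\Sigma_1)^2+2\E\left[(q_a(Z)-q_b(Z'))^2\right]+4\|a-b\|^2+8\|a\|\|b\|\Delta .
\]
The second term equals $4(\|a\|-\|b\|)^2+8\|a\|\|b\|V$, which gives the first identity. Its infimum is $2W_2^2(\mu_{\rm rad},\nu_{\rm rad})$, because by the gluing lemma \cite{villani} every plan between $\mu_{\rm rad}$ and $\nu_{\rm rad}$ comes from a coupling. This gives the second identity. The third is the difference of \eqref{eq:GGW} and \eqref{eq:LGW}.
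\end{proof}

For a sorted vector $u$, let $k_u(x)=\#\{i:u_i>x\}$. Writing $u_i=\int_0^\infty\mathbf 1_{\{u_i>x\}}dx$, we get for sorted $u$ and $v$
\begin{equation}\label{eq:layer}
\Delta_C(u,v)=\int_0^\infty\!\!\int_0^\infty d\big(k_u(x),k_v(y)\big)\,dx\,dy,\qquad d(k,l)=\min(k,l)-\sum_{i\le k,\,j\le l}C_{ij}^2 .
\end{equation}
The rows and columns of $C$ have norm at most $1$, so $d\ge0$. Hence $\Delta_C(u,v)\ge0$ for every matrix with $\|C\|_\op\le1$. In particular $0\le V_*\le\En$, that is, $LGW_2\le RGW_2\le GW_2$.

\section{Study of the lower bound}\label{sec:3}

The bound \eqref{eq:LGW} amounts to $V\ge0$ and $\Delta\ge0$. We show that the two defects cannot both be small.

\begin{theorem}\label{thm:low}
Every coupling satisfies
\begin{equation}\label{eq:trade}
V+m\Delta\ge10^{-4}\delta^2 .
\end{equation}
Consequently, for all Gaussian measures on $\R^m$ and $\R^n$ with $n\le m$,
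\[
GW_2^2\ge LGW_2^2+\frac{GGW_2^2-LGW_2^2}{5000\,m}.
\]
\end{theorem}

The idea is that a small $\Delta$ makes $q_\beta(Z')$ close to a quadratic form in $Z$ whose spectrum is near $\beta$, and such a form is far from $q_\alpha(Z)$. We use the regression residual $N=Z'-C^TZ$. It is uncorrelated with $Z$ and has covariance matrix $I_m-C^TC$. The following lemma, proved in the Appendix, controls $N$ without any assumption on spectral gaps.

\begin{lemma}\label{lem:polar}
Let $u,v$ be sorted, let $B=\diag(v)$, and let $P$ be the orthogonal projection onto the range of $B$. For every coupling there is a symmetric matrix $G$ with $G=GP$ such that
\[
\|GN\|_{L^2}^2\le\Delta_C(u,v)\quad\text{and}\quad\|B-G\|_\F^2\le\|u-v\|^2+2\Delta_C(u,v).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Inequality \eqref{eq:trade} gives $\En\ge(1-\cos t)/(5000m)$, so the second claim follows from the first and Proposition \ref{prop:red}. Let $\eta=\sqrt{V+m\Delta}$, and suppose for contradiction that $\eta<\delta/100$.

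\emph{Step 1: control of the residual.} Put $\sigma=\delta/(8\sqrt m)$. Exchanging $(\alpha,Z)$ and $(\beta,Z')$ if necessary, we may assume that $k_\beta(\sigma)\le k_\alpha(\sigma)$. Let $v_j=\max(\beta_j-2\sigma,0)$, so that $\|\beta-v\|\le\delta/4$. Since $k_v(y)=k_\beta(y+2\sigma)$, formula \eqref{eq:layer} gives $\Delta_C(\alpha,v)\le\Delta$. Let $B,P,G$ be given by Lemma \ref{lem:polar} with $u=\alpha$.

If $0<x<\sigma<y<2\sigma$, then $k_\alpha(x)\ge k_\beta(y)\ge k_\beta(2\sigma)$, and so
\[
d\big(k_\alpha(x),k_\beta(y)\big)\ge\sum_{j\le k_\beta(2\sigma)}\Big(1-\sum_{i\le m}C_{ij}^2\Big)=\|PN\|_{L^2}^2 .
\]
By \eqref{eq:layer}, $\|PN\|_{L^2}\le\sqrt\Delta/\sigma\le8\eta/\delta$. The lemma gives $\sqrt m\|GN\|_{L^2}\le\eta$ and $\|B-G\|_\F^2\le(5\delta/4)^2+2\eta^2\le(1.26\,\delta)^2$. Therefore
\begin{equation}\label{eq:res}
\|BN\|_{L^2}\le\sqrt m\,\|GN\|_{L^2}+\|B-G\|_\F\|PN\|_{L^2}\le11.1\,\eta .
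\end{equation}

\emph{Step 2: a large quadratic form.} Let $M=\diag(\alpha)-CBC^T$ and $\xi=Z^TMZ-\tr M$. With $K=I_m-C^TC$,
\[
\|CBC^T\|_\F^2=\|v\|^2-2\tr(B^2K)+\tr(BKBK)\ge\|v\|^2-2\|BN\|_{L^2}^2 .
\]
Moreover $\tr(\diag(\alpha)CBC^T)\le\langle\alpha,v\rangle$, because $\Delta_C(\alpha,v)\ge0$. Thus
\[
\|M\|_\F^2\ge\|\alpha-v\|^2-2\|BN\|_{L^2}^2\ge\left(\tfrac9{16}-2(0.111)^2\right)\delta^2>\tfrac12\delta^2 ,
\]
and $\|\xi\|_{L^2}=\sqrt2\|M\|_\F>\delta$. We also have $\E\xi^4=12(\tr M^2)^2+48\tr M^4\le15\|\xi\|_{L^2}^4$.

\emph{Step 3: the same form is small.} Let $T=Z'+C^TZ$. Up to an additive constant, $\xi$ is equal to
\[
\big(q_\alpha(Z)-q_\beta(Z')\big)+q_{\beta-v}(Z')+\langle BN,T\rangle .
\]
For any matrix $L$ we have $\|LZ\|_{L^4}\le3^{1/4}\|L\|_\F$, and hence $\|LT\|_{L^4}\le2\cdot3^{1/4}\|L\|_\F$. Since $\langle BN,T\rangle=\langle GN,T\rangle+\langle PN,(B-G)T\rangle$, H\"older's inequality and \eqref{eq:res} give
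\[
\|\langle BN,T\rangle\|_{L^{4/3}}\le 22.2\cdot3^{1/4}\,\eta .
\]
We multiply the decomposition of $\xi$ by the centered variable $\xi$, take expectations, and divide by $\|\xi\|_{L^2}$. This yields
\[
\|\xi\|_{L^2}\le2\eta+\frac{\sqrt2}{4}\delta+22.2\cdot45^{1/4}\eta\le0.36\,\delta+60\,\eta<\delta,
\]
which contradicts Step 2.
\end{proof}

\section{Upper bound from non-Gaussian transport plans}\label{sec:4}

\begin{theorem}\label{thm:up}
For all Gaussian measures, with $r=\min(r_0,r_1)$,
\[
GW_2^2\le LGW_2^2+\min\left\{\kappa,\frac8r\right\}\left(GGW_2^2-LGW_2^2\right).
\]
\end{theorem}

The best Gaussian plan corresponds to $Z'=Z$. To improve on it, we move the spectrum from $\alpha$ to $\beta$ and, at each instant, rearrange the Gaussian vector so as to compensate for part of the change in the norm. For $t>0$, the path is the unit-speed arc
\[
c(s)=\frac{\sin(t-s)\,\alpha+\sin(s)\,\beta}{\sin t}\in\Gamma_m,\qquad0\le s\le t .
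\]

Call a smooth field $\omega(z)$ of antisymmetric $m\times m$ matrices \emph{admissible} if $\omega$ and its first derivatives have polynomial growth, and each $\omega_{ij}$ is odd in $z_i$. It defines a vector field
\[
w_i=\sum_j\left(z_j\omega_{ij}-\partial_j\omega_{ij}\right),
\]
and antisymmetry gives $\operatorname{div}(e^{-\|z\|^2/2}w)=0$. Gaussian integration by parts gives $\E[w_i\phi]=\sum_j\E[\omega_{ij}\partial_j\phi]$ for every polynomial $\phi$, where functions are evaluated at $Z\sim\gamma$. Hence
\begin{equation}\label{eq:orth}
\E[w_iZ_j]=0\quad\text{and}\quad\E\langle w,\nabla\phi\rangle=0 .
\end{equation}
The infinitesimal cost of moving the spectrum $c$ in the direction $h$ will be
\begin{equation}\label{eq:J}
J(c,h)=\inf_{\omega\text{ admissible}}\ \frac12\E\left[\big(q_h-\langle w,\nabla q_c\rangle\big)^2\right]+2\sum_ic_i^2\,\E[w_i^2].
\end{equation}
The choice $\omega=0$ gives $\|h\|^2$ and corresponds to the Gaussian plan. We need three lemmas, all proved in the Appendix. The first one integrates the infinitesimal cost, and the other two estimate it.

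\begin{lemma}\label{lem:int}
Suppose that $J(c(s),c'(s))\le\varphi(s)$ on $[0,t]$, where $\varphi$ is continuous and $\frac1t\int_0^t\varphi\le f<1$. Then $\En\le1-\cos(t\sqrt f)$.
\end{lemma}

\begin{lemma}\label{lem:poly}
If $c\in\Gamma_m$ and $\langle c,h\rangle=0$, then $J(c,h)\le\dfrac{3c_1^2}{1+3c_1^2}\|h\|^2$.
\end{lemma}

\begin{lemma}\label{lem:sharp}
If $c\in\Gamma_m$ and $\langle c,h\rangle=0$, then $J(c,h)\le\Big(\kappa-\dfrac{1-c_1^2}{8}\Big)\|h\|^2$.
\end{lemma}

The term $(1-c_1^2)/8$ will pay for the difference between an arc and its chord. To handle this difference we use the increasing function $\psi(x)=1-\cos\sqrt x$ on $[0,\pi^2]$. It satisfies
\begin{equation}\label{eq:psi}
\psi''(x)=-\frac14\int_0^1y\,\frac{\sin(y\sqrt x)}{\sqrt x}\,dy\in\left[-\frac1{12},0\right].
\end{equation}
In particular $\psi$ is concave, and $1-\cos t=\psi(t^2)\ge4t^2/\pi^2$ because $t\le\pi/2$.

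\begin{proof}[Proof of Theorem \ref{thm:up}]
By Proposition \ref{prop:red} we must show that $\En\le\min\{\kappa,8/r\}\psi(t^2)$. If $t=0$, the coupling $Z'=Z$ gives $\En=0$. Let $t>0$.

\emph{The bound $8/r$.} We have $c_1(s)\le\max(\alpha_1,\beta_1)/\cos(t/2)\le\sqrt{2/r}$. By Lemma \ref{lem:poly} we may apply Lemma \ref{lem:int} with $f=6/(r+6)$. Then
\[
\En\le\frac{ft^2}2\le\frac{\pi^2}{8}f\,\psi(t^2)\le\frac8r\,\psi(t^2).
\]

\emph{The bound $\kappa$.} Expanding the square gives
\[
\sin^2t\int_0^tc_1(s)^2ds=(\alpha_1^2+\beta_1^2)\int_0^t\sin^2s\,ds+2\alpha_1\beta_1\int_0^t\sin s\,\sin(t-s)\,ds .
\]
Here $\alpha_1\beta_1\le\cos t$ and $\alpha_1^2+\beta_1^2\le1+\alpha_1^2\beta_1^2\le1+\cos^2t$. So the right-hand side is at most its value for $(\alpha_1,\beta_1)=(1,\cos t)$, in which case $c_1(s)=\cos s$. By concavity of the sine,
\[
\frac1t\int_0^t\big(1-c_1(s)^2\big)ds\ge\int_0^1\sin^2(tx)\,dx\ge\frac{4t^2}{\pi^2}\int_0^1\sin^2\frac{\pi x}2\,dx=\frac{2t^2}{\pi^2}.
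\]
Lemmas \ref{lem:sharp} and \ref{lem:int} now give $\En\le\psi(ft^2)$ with $f=\kappa-t^2/(4\pi^2)$. By \eqref{eq:psi}, the function $\psi(x)+x^2/24$ is convex and vanishes at $0$. Hence $\psi(ft^2)\le f\psi(t^2)+f(1-f)t^4/24$, and
\[
\frac{\En}{\psi(t^2)}\le\kappa-\frac{t^2}{4\pi^2}+f(1-f)\frac{\pi^2t^2}{96}.
\]
Since $f\ge\kappa-1/16>0.59$, we have $f(1-f)<0.242<24/\pi^4$. The right-hand side is therefore less than $\kappa$.
\end{proof}

\paragraph{Link with the non-optimality of Gaussian plans}
Theorem \ref{thm:up} gives
\[
GGW_2^2-GW_2^2\ge8(1-\kappa)\big(\|a\|\|b\|-\langle a,b\rangle\big).
\]
This is a quantitative form of the Gaussian case of \cite[Theorem 2.3]{huang}. By Proposition \ref{prop:kappa} below, its constant is the best possible.

\paragraph{Link with the geometry of the Gromov-Wasserstein space}
The proof of Lemma \ref{lem:int} measures angles between kernels in $L^2$. This point of view comes from Sturm's description of the space of metric measure spaces as a cone \cite{sturm}. Varying a plan along a measure-preserving flow is a classical device in optimal transport. The sharp constant comes from the choice of the fields in Lemma \ref{lem:sharp}.

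\section{Transport plans that are monotone in the norm}\label{sec:5}

We now consider plans for which $\|Y-m_1\|$ is an increasing function of $\|X-m_0\|$, so that $V=V_*$. One of them is always optimal up to a dimension-free error.

\begin{theorem}\label{thm:rad}
For all Gaussian measures,
\[
RGW_2^2\le GW_2^2\le RGW_2^2+208\,\|\Sigma_0\|_\op\|\Sigma_1\|_\op .
\]
\end{theorem}

The proof rests on the following lemma, proved in the Appendix. It says that a displacement of bounded size is enough to erase all information about a positive quadratic form, whatever the dimension.

\begin{lemma}\label{lem:forget}
For every $c\in\Gamma_m$ there is a coupling $(Z,W)$ such that $W$ is independent of $q_c(Z)$ and $\|Z-W\|_{L^2}\le2.51$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
The first inequality was obtained in Section \ref{sec:2}. Let $F_c$ be the distribution function of $q_c(Z)$, which is continuous. For the coupling of Lemma \ref{lem:forget}, the variable $U=F_c(q_c(Z))$ is uniform on $[0,1]$ and independent of $W$. So the law of $(U,W)$ does not depend on $c$, and we can glue the couplings for $c=\alpha$ and $c=\beta$ along $(U,W)$. We obtain a coupling $(Z,Z')$ with
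\[
q_\alpha(Z)=F_\alpha^{-1}(U),\qquad q_\beta(Z')=F_\beta^{-1}(U),\qquad\E\|Z-Z'\|^2\le5.02^2<26 .
\]
The quantile coupling is optimal on the line, so $V=V_*$. Moreover
\[
\Delta\le\sum_i\alpha_i\beta_i(1-C_{ii}^2)\le\alpha_1\beta_1\sum_i2(1-C_{ii})=\alpha_1\beta_1\E\|Z-Z'\|^2 .
\]
Thus $\En\le V_*+26\,\alpha_1\beta_1$, and Proposition \ref{prop:red} concludes the proof.
\end{proof}

Together with Theorem \ref{thm:up}, this shows that \eqref{eq:RGW} is asymptotically exact as soon as \emph{one} of the two measures has large stable rank, uniformly in the other.

\begin{coro}\label{cor:rel}
For all Gaussian measures,
\[
RGW_2^2\le GW_2^2\le\left(1+\frac{72}{\max(r_0,r_1)^{1/3}}\right)RGW_2^2 .
\]
\end{coro}

\begin{proof}
If $\delta=0$, then $GW_2=RGW_2$. Let $\delta>0$ and, by symmetry, $\alpha_1\le\beta_1$. Since $RGW_2^2\ge4\|a-b\|^2\ge4\|a\|\|b\|\delta^2$, Theorems \ref{thm:up} and \ref{thm:rad} give
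\[
\frac{GW_2^2}{RGW_2^2}-1\le\min\left\{8\beta_1^2,\ \frac{52\,\alpha_1\beta_1}{\delta^2}\right\}.
\]
If $\beta_1\le3\alpha_1^{1/3}$, the first term is at most $72\alpha_1^{2/3}$. Otherwise $\delta\ge\beta_1-\alpha_1\ge2\beta_1/3$, and the second term is at most $117\alpha_1/\beta_1\le39\alpha_1^{2/3}$.
\end{proof}

\section{Tightness of the new bounds}\label{sec:6}

\subsection{Case of nearly degenerate measures}

\begin{prop}\label{prop:kappa}
Let $\mu_\eps=\mathcal N(0,\diag(1,\eps))$ and $\nu=\mathcal N(0,1)$. Then $\varrho(\mu_\eps,\nu)\to\kappa$ as $\eps\downarrow0$. For all $m\ge2$ and $1\le n\le m$, the supremum of $\varrho$ over non-degenerate Gaussian measures on $\R^m$ and $\R^n$ is $\kappa$.
\end{prop}

\begin{proof}
Here $a=(1,\eps)$ and $b=(1,0)$, with $\eps<1$. Writing $Y=Z_1'$, we get from the definition of $\En$
\[
1-\varrho=\frac{\sup\Phi-2}{\sqrt{1+\eps^2}-1},\qquad\Phi=\tfrac12\E\left[q_a(Z)(Y^2-1)\right]+C_{11}^2+\eps C_{21}^2 .
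\]
The choice $Y=Z_1$ gives $\Phi=2$, and $Y$ can be replaced by $-Y$. So we only need to consider couplings with $\Phi\ge2$ and $C_{11}\ge0$. Put
\[
H=Z_2^2-1,\qquad S=\tfrac12(Y+Z_1),\qquad D=Y-Z_1,\qquad\lambda=\tfrac12(1-\eps)(1+C_{11}).
\]
We have $Y^2-Z_1^2=2SD$, $\E D^2=2(1-C_{11})$ and $C_{21}^2\le1-C_{11}^2$. Therefore
\begin{equation}\label{eq:Phi}
0\le\Phi-2\le\E\left[\eps HSD-(S^2+\lambda)D^2\right]\le\frac{\eps^2}4\,\E\left[\frac{H^2S^2}{S^2+\lambda}\right],
\end{equation}
where the last step maximizes over $D$ pointwise. Since $\eps HSD-S^2D^2\le\eps^2H^2/4$, \eqref{eq:Phi} also gives $\lambda\E D^2\le\eps^2/2$. Hence, along any family of such couplings with $\eps\to0$, we have $\|S-Z_1\|_{L^2}\to0$ and $\lambda\to1$. The last expectation in \eqref{eq:Phi} then tends to $\E[H^2]\,\E[Z_1^2/(1+Z_1^2)]=2(1-\kappa)$. Thus $\liminf\varrho\ge\kappa$, and Theorem \ref{thm:up} gives the limit.

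For the second claim, write
\[
V+\Delta=1+\langle\alpha,\beta\rangle-\tfrac12\E[q_\alpha(Z)q_\beta(Z')]-\E[p_\alpha(Z,\bar Z)p_\beta(Z',\bar Z')].
\]
This shows that $\En$ is $3$-Lipschitz in each argument, in every dimension. Also, $\En$ does not change when zeros are appended to $\alpha$ and $\beta$. It is therefore enough to complete the two spectra above with very small positive eigenvalues.
\end{proof}

As an independent check, \cite[Table 1]{huang} reports the numerical values $31.1075$, $143.6061$ and $655.8213$ for $GW_2^2$ between $\mathcal N(0,\diag(\sigma,1))$ and $\mathcal N(0,1)$, with $\sigma=2,4,8$. They correspond to $\varrho\approx0.53$, $0.60$ and $0.64$, in agreement with the limit $\kappa\approx0.656$.

\subsection{Case of high-dimensional measures}

\begin{prop}\label{prop:order}
Let $\mu=\mathcal N(0,I_m)$ and $\nu=\mathcal N(0,I_n)$, with $m\ge2$ and $n=\lfloor m/2\rfloor$. Then
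\[
\frac1{5000\,m}\le\varrho\le\frac{24}m\qquad\text{and}\qquad\liminf_{m\to\infty}\left(GW_2^2-RGW_2^2\right)>0 .
\]
Hence the orders $1/m$ and $1/\min(r_0,r_1)$ in \eqref{eq:main1} are optimal, and the constant in \eqref{eq:main2} cannot be replaced by a quantity that tends to $0$ as the stable ranks grow.
\end{prop}

\begin{proof}
Here $\min(r_0,r_1)=n\ge m/3$, so the first claim is \eqref{eq:main1}. By Theorem \ref{thm:up}, $V_*\le\En\le4\delta^2/n$. By \eqref{eq:trade}, every coupling satisfies
\[
V-V_*+\Delta\ge\frac{V-V_*+m\Delta}m\ge\left(10^{-4}-\frac4n\right)\frac{\delta^2}m .
\]
Finally $GW_2^2-RGW_2^2=8\sqrt{mn}\,(\En-V_*)$ and $\delta^2\to2-\sqrt2$.
\end{proof}

\subsection{Bounds on the ratios}

\begin{coro}\label{cor:ratio}
Over all pairs of Gaussian measures with $a\ne b$, in all dimensions,
\[
\sup\frac{GGW_2}{GW_2}=\sqrt2\qquad\text{and}\qquad\sup\frac{GW_2}{LGW_2}=\sqrt{1+\kappa}=1.2867\ldots
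\]
Moreover $GW_2^2\le\big(1+8/\min(r_0,r_1)\big)LGW_2^2$.
\end{coro}

\begin{proof}
From \eqref{eq:LGW} and \eqref{eq:GGW},
\begin{equation}\label{eq:two}
2LGW_2^2-GGW_2^2=4(\tr\Sigma_0-\tr\Sigma_1)^2+8(\|a\|-\|b\|)^2\ge0 .
\end{equation}
This gives $GGW_2\le\sqrt2\,GW_2$ and, with Theorem \ref{thm:up}, both upper bounds on $GW_2/LGW_2$.

Take spectra made of $k$ copies of $(4,4,1)$ and of $k$ copies of $(5,2,2)$. Then $GGW_2^2=48k$ and $LGW_2^2=24k$, and both stable ranks exceed $k$. Thus $GW_2^2=24k+O(1)$, and the first supremum is $\sqrt2$.

For the second one, take the spectra $(1,\eps)$ and $(\sqrt{1+\eps^2},\theta/k,\dots,\theta/k)$, with $k$ small eigenvalues and $\theta=1+\eps-\sqrt{1+\eps^2}$. The traces are equal. As $k\to\infty$, \eqref{eq:two} tends to $0$ while $LGW_2$ has a positive limit. By the Lipschitz property of $\En$, the ratio $\varrho$ tends to the number $\varrho(\mu_\eps,\nu)$ of Proposition \ref{prop:kappa}. So $GW_2^2/LGW_2^2\to1+\varrho(\mu_\eps,\nu)$, and it remains to let $\eps\to0$.
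\end{proof}

\section{Conclusion}

The squared Gromov-Wasserstein distance between Gaussian measures always lies in the lowest fraction $\kappa$ of the interval $[LGW_2^2,GGW_2^2]$, and no smaller fraction works. It is asymptotically equal to $LGW_2^2$ when both stable ranks are large, and to $RGW_2^2$ when at least one is large. In all cases, $RGW_2^2$ gives its value up to a constant times $\|\Sigma_0\|_\op\|\Sigma_1\|_\op$. We have not obtained an exact formula for fixed non-proportional spectra. The constants $5000$, $8$ and $208$, and the rate in Corollary \ref{cor:rel}, have not been optimized.

\section{Appendix: proofs of the lemmas}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:polar}}

\begin{proof}
Let $H=\diag(u)\,CB$. Write its polar decomposition as $H=RG^2$, with $R$ orthogonal and $G=(H^TH)^{1/4}$. The matrix $G$ vanishes on the kernel of $B$, so $G=GP$. Put
\[
s=\tr(C^TH)=\sum_{i,j}u_iv_jC_{ij}^2=\langle u,v\rangle-\Delta_C(u,v).
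\]
Using first $\|C\|_\op\le1$, and then $2R_{ij}C_{ij}\le R_{ij}^2+C_{ij}^2$ together with $\Delta_R(u,v)\ge0$, we get
\[
s\le\tr G^2=\tr(R^TH)=\sum_{i,j}u_iv_jR_{ij}C_{ij}\le\tfrac12\big(\langle u,v\rangle+s\big).
\]
The vector $Z'-R^TZ$ is the sum of $N$ and of a linear function of $Z$, and these two terms are uncorrelated. Hence
\[
\|GN\|_{L^2}^2\le\|G(Z'-R^TZ)\|_{L^2}^2=2\tr G^2-2s\le\Delta_C(u,v).
\]

Let $B^+$ be the pseudo-inverse of $B$, let $(e_j)$ be the canonical basis, and let $(f_i)$ be an orthonormal eigenbasis of $G$, with eigenvalues $g_i\ge0$. If $v_j=0$, then $(B-G)e_j=0$. If $v_j>0$, then
\[
\langle f_i,(B-G^2B^+)e_j\rangle=\Big(v_j-\frac{g_i^2}{v_j}\Big)\langle f_i,e_j\rangle=\Big(1+\frac{g_i}{v_j}\Big)\langle f_i,(B-G)e_j\rangle .
\]
So $\|B-G\|_\F\le\|B-G^2B^+\|_\F$. Finally $\|G^2B^+\|_\F=\|HB^+\|_\F=\|\diag(u)CP\|_\F\le\|u\|$, and therefore
\[
\|B-G\|_\F^2\le\|v\|^2-2\tr G^2+\|u\|^2\le\|v\|^2-2s+\|u\|^2=\|u-v\|^2+2\Delta_C(u,v).\qedhere
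\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:int}}

\begin{proof}
Let $u,v\in\Gamma_m$ and let $(Z,Z')$ be a coupling. Let $\Theta_1$ be the angle in $L^2$ between $q_u(Z)$ and $q_v(Z')$, which both have norm $\sqrt2$. Let $\Theta_2$ be the angle between $p_u(Z,\bar Z)$ and $p_v(Z',\bar Z')$, which both have norm $1$. Define
\[
\Lambda(u,v)=\inf_{(Z,Z')}\sqrt{\Theta_1^2+\Theta_2^2}.
\]
The gluing lemma, the triangle inequality for angles and Minkowski's inequality show that $\Lambda$ satisfies the triangle inequality. The coupling $Z'=Z$ gives $\Lambda(c(s),c(s'))\le\sqrt2|s-s'|$. So $\ell(s)=\Lambda(\alpha,c(s))$ is Lipschitz, with $\ell(0)=0$.

Fix $s<t$, and write $c=c(s)$ and $h=c'(s)$, so that $\|h\|=1$. The infimum in \eqref{eq:J} can be restricted to compactly supported $\omega$. Indeed, multiplying $\omega$ by a smooth radial cutoff at scale $R$ preserves admissibility, and the functional converges as $R\to\infty$ by dominated convergence.

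For compactly supported $\omega$, the flow $(T_\eps)$ of $-w$ is globally defined and preserves $\gamma$. Take $Z'=T_\eps(Z)$ and write $\bar w=w(\bar Z)$. In $L^2$,
\begin{align*}
q_{c(s+\eps)}(Z')-q_c(Z)&=\eps\big(q_h-\langle w,\nabla q_c\rangle\big)+o(\eps),\\
p_{c(s+\eps)}(Z',\bar Z')-p_c(Z,\bar Z)&=\eps\Big(p_h(Z,\bar Z)-\sum_ic_iw_i\bar Z_i-\sum_ic_iZ_i\bar w_i\Big)+o(\eps).
\end{align*}
By \eqref{eq:orth}, the three terms in the last bracket are orthogonal. Thus
\[
\frac{\Theta_1^2+\Theta_2^2}{\eps^2}\longrightarrow\frac12\E\left[\big(q_h-\langle w,\nabla q_c\rangle\big)^2\right]+1+2\sum_ic_i^2\,\E[w_i^2].
\]
Taking the infimum over $\omega$ gives $\ell'(s)\le\sqrt{1+\varphi(s)}$ almost everywhere. By the Cauchy-Schwarz inequality, $\Lambda(\alpha,\beta)^2\le(1+f)t^2$.

Let $f<f'<1$, and choose a coupling for $(\alpha,\beta)$ with $\Theta_1^2+\Theta_2^2\le(1+f')t^2$. We have $V=1-\cos\Theta_1$ and $\Delta=\cos t-\cos\Theta_2$. Since $\Delta\ge0$, the number $y=\Theta_2^2-t^2$ is non-negative. With $x=\Theta_1^2$ we have $x+y\le f't^2$, and in particular $x\le t^2$. The function $\psi$ is concave and increasing, so
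\[
V+\Delta=\psi(x)+\psi(t^2+y)-\psi(t^2)\le\psi(x+y)\le\psi(f't^2).
\]
It remains to let $f'\downarrow f$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:poly}}

\begin{proof}
Write $H_j=z_j^2-1$. For $\lambda\in\R$, take $\omega_{ij}=\frac12s_{ij}z_iz_j$ with $s_{ij}=\lambda(c_ih_j-c_jh_i)$. Since $\|c\|=1$ and $\langle c,h\rangle=0$, we have $\sum_ic_is_{ij}=\lambda h_j$ and $\sum_{i<j}s_{ij}^2=\lambda^2\|h\|^2$. Moreover
\[
w_i=\frac{z_i}2\sum_js_{ij}H_j,\qquad\langle w,\nabla q_c\rangle=\lambda q_h+\sum_{i<j}s_{ij}(c_i-c_j)H_iH_j .
\]
The $H_j$ are independent and centered, with variance $2$. The functional in \eqref{eq:J} therefore equals
\[
(1-\lambda)^2\|h\|^2+\sum_{i<j}s_{ij}^2\left[2(c_i-c_j)^2+c_i^2+c_j^2\right].
\]
For $i<j$, the bracket is $3c_i^2-c_j(4c_i-3c_j)\le3c_1^2$. So $J(c,h)\le\big((1-\lambda)^2+3c_1^2\lambda^2\big)\|h\|^2$, and we take $\lambda=1/(1+3c_1^2)$.
\end{proof}

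\subsection{Proof of Lemma \ref{lem:sharp}}

\begin{proof}
We use induction on $m$. If $m=1$, then $h=0$ and there is nothing to prove. If $c_1^2\le1/3$, the claim follows from Lemma \ref{lem:poly}, since $1/2<\kappa-1/8$. So let $m\ge2$ and $c_1^2>1/3$. We use the constants
\[
\tau=1-\kappa=0.34432\ldots,\qquad\zeta=4\tau^2-\tau=0.12990\ldots,\qquad\chi=\tfrac23\kappa-2\tau^2=0.20000\ldots
\]

\emph{Step 1: separating the first coordinate.} Rescaling $\omega$ shows that $J(c,h)$ does not change when $c$ is multiplied by a positive number. Write $c/c_1=(1,y)$ and $h=(h_1,k)$, with $y$ and $k$ indexed by $j\ge2$. Then $0\le y_j\le1$ and $h_1=-\langle y,k\rangle$. Split $k=k^\parallel+k^\perp$ into its components parallel and orthogonal to $y$, with $k^\parallel=k$ if $y=0$. Then
\begin{equation}\label{eq:h1}
h_1^2=\|y\|^2\|k^\parallel\|^2=(1-c_1^2)\big(h_1^2+\|k^\parallel\|^2\big).
\end{equation}
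In dimension $m-1$, identity \eqref{eq:orth} with $\phi=q_y^2$ shows that $q_y$ is orthogonal to every $\langle w,\nabla q_y\rangle$. It is also orthogonal to $q_{k^\perp}$. The induction hypothesis therefore gives
\begin{equation}\label{eq:tail}
J(y,\kappa k)=\kappa^2\|k^\parallel\|^2+J(y,\kappa k^\perp)\le\kappa^2\|k\|^2-\kappa^2\tau\|k^\perp\|^2 .
\end{equation}
This also holds, trivially, when $y=0$.

\emph{Step 2: a function of one variable.} In this step $z$ is a standard normal variable and $H=z^2-1$. Let $\eps=\min(\|y\|^2,2/3)$ and
\[
u(z)=(1-\eps)\frac z{1+z^2}+\eps\tau z,\qquad v(z)=zu(z)-u'(z).
\]
Integration by parts gives $\E[v\phi]=\E[u\phi']$. With $S=\E[(1+z^2)u^2]$, we find
\[
\E[zu]=\tau,\qquad S=\tau+\zeta\eps^2,\qquad\E v=0,\qquad\E[zuv]=\E[u^2]+\tfrac12\E[z(u^2)']=\tfrac12S .
\]
Let $M_p=\E[(1+z^2)^{-p}]$. The identity $\E[z\phi]=\E[\phi']$ for $\phi=z(1+z^2)^{-p}$ reads $2pM_{p+1}=M_{p-1}+(2p-2)M_p$. Hence $M_2=1/2$, $4M_3=\kappa+1$ and $6M_4=\kappa+3/2$.

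For $\eps=0$, the function $v$ is $v_0=1-2(1+z^2)^{-2}$. It satisfies $\E v_0^2=4M_4-1=\frac23\kappa$ and $\E[Hv_0]=2\tau$. So $v_0-\tau H$ is orthogonal to $H$ and has squared norm $\chi$. In general $v=\tau H+(1-\eps)(v_0-\tau H)$, whence
\[
L:=\E v^2=2\tau^2+(1-\eps)^2\chi,\qquad g:=\tfrac12\E[(H-v)^2]=\kappa^2+\tfrac12(1-\eps)^2\chi .
\]

\emph{Step 3: the field.} For $j\ge2$, take $\omega_{1j}=-\omega_{j1}=\frac12k_ju(z_1)z_j$. For the entries with $i,j\ge2$, take any admissible field in the variables $(z_2,\dots,z_m)$, and call its vector field $\tilde w$. With $u,v$ evaluated at $z_1$ and $H_j=z_j^2-1$,
\[
w_1=\tfrac12u\,q_k,\qquad w_j=-\tfrac12k_jz_jv+\tilde w_j\quad(j\ge2),
\]
and
\[
q_h-\langle w,\nabla q_{(1,y)}\rangle=h_1(H_1-v)+\sum_{j\ge2}k_j(\tau-z_1u+y_jv)H_j+\big(q_{\kappa k}-\langle\tilde w,\nabla q_y\rangle\big).
\]
The first term is centered and depends only on $z_1$. The third depends only on $(z_2,\dots,z_m)$. The second is centered conditionally on either group of variables. So the three terms are orthogonal. The two terms of $w_j$ are also orthogonal, because $\E v=0$. Inserting this in \eqref{eq:J} and optimizing over $\tilde w$, we get
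\[
J(c,h)\le gh_1^2+\sum_{j\ge2}\big(e(y_j)-\kappa^2\big)k_j^2+J(y,\kappa k),
\]
where, by Step 2,
\[
e(x)=\E[(1-zu+xv)^2]+\E[u^2]+\tfrac12x^2\E[v^2]=\kappa+\zeta\eps^2-Sx+\tfrac32Lx^2 .
\]

\emph{Step 4: estimates.} We claim that $\frac32Ly_j\le S$, so that $e(y_j)\le\kappa+\zeta\eps^2$. If $\eps=2/3$, then $\frac32Ly_j\le3\tau^2+\chi/6<0.39<S$. If $\eps<2/3$, then $y_j\le\sqrt\eps$ and
\[
\tfrac32L\sqrt\eps-\zeta\eps^2\le\big(0.356\sqrt\eps-0.129\,\eps^2\big)+0.302\sqrt\eps\,(1-\eps)^2\le0.234+0.087<\tau .
\]
Here we used that the first bracket is increasing on $[0,2/3]$, and that $\sqrt\eps(1-\eps)^2$ is largest at $\eps=1/5$. The claim follows. With \eqref{eq:tail}, it gives
\[
J(c,h)\le gh_1^2+(\kappa+\zeta\eps^2)\|k\|^2-\kappa^2\tau\|k^\perp\|^2 .
\]
Since $\kappa<21/32$, $\eps\le2/3$ and $\frac23\chi>\zeta$,
\[
g=\tfrac73\kappa-1-\tfrac12\chi\eps(2-\eps)\le\kappa-\tfrac18-\zeta\eps .
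\]
By \eqref{eq:h1}, $\zeta\eps^2\|k^\parallel\|^2\le\zeta\eps h_1^2$. Also $\kappa^2\tau-\zeta\eps^2\ge\kappa^2\tau-\frac49\zeta>0.09>\frac1{12}$. Altogether,
\[
J(c,h)\le\kappa\|h\|^2-\tfrac18h_1^2-\tfrac1{12}\|k^\perp\|^2 .
\]
We conclude with \eqref{eq:h1} and $\frac1{12}\ge\frac18(1-c_1^2)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:forget}}

We use Talagrand's transport inequality \cite{talagrand}: every probability measure $\lambda$ on $\R^m$ satisfies $W_2^2(\lambda,\gamma)\le2\,\mathrm{KL}(\lambda|\gamma)$, where $\mathrm{KL}$ is the relative entropy. The law of $Z$ given $q_c(Z)$ is singular, so we first spread it by a random dilation.

\begin{proof}
Let $A=\diag(c)$, $Z\sim\gamma$ and $Q=q_c(Z)$. Let $s$ be uniform on $[-\frac12,\frac12]$ and independent of $Z$, and put $\hat Z=e^{sA}Z$. The power series of $x\mapsto\E[(e^{sx}-1)^2]$ has non-negative coefficients and starts at order $2$. Since $0\le c_i\le1$ and $\sum c_i^2=1$,
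\[
\E\|\hat Z-Z\|^2=\sum_i\E[(e^{sc_i}-1)^2]\le\E[(e^s-1)^2]=\sinh1-4\sinh\tfrac12+1<0.091 .
\]
Let $g_s$ be the density of $\mathcal N(0,e^{2sA})$, and let $f_Q$ be the density of $Q$. The pair $(\hat Z,s)$ has density $g_s(\hat z)$. For almost every $\hat z$, the map $s\mapsto q_c(e^{-sA}\hat z)$ is strictly decreasing, with derivative $-2\|Ae^{-sA}\hat z\|^2$. So $(\hat Z,Q)$ has a density, whose value at the random point $(\hat Z,Q)$ is $g_s(\hat Z)/(2\|AZ\|^2)$. If $\lambda_Q$ denotes the law of $\hat Z$ given $Q$, it follows that
\[
\E\,\mathrm{KL}(\lambda_Q|\gamma)=\E\log\frac{g_s(\hat Z)}{g_0(\hat Z)}-\E\log\big(2\|AZ\|^2\big)-\E\log f_Q(Q).
\]
We bound the three terms in turn.
\begin{itemize}
\item The first is $\frac12\sum_i\E[e^{2sc_i}-1-2sc_i]\le\frac12(\sinh1-1)<0.088$, by the same power series argument.
\item By concavity, $\log\|AZ\|^2\ge\sum_ic_i^2\log Z_i^2$. So the second term is at most $-\E\log(2Z_1^2)$, which is Euler's constant and is less than $0.578$.
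\item The third is the differential entropy of a variable of variance $2$. It is at most $\frac12\log(4\pi e)<1.766$.
\end{itemize}
Talagrand's inequality now gives $\E\,W_2^2(\lambda_Q,\gamma)\le4.864$.

Conditionally on $Q$, couple $\hat Z$ optimally with a vector $W$ of law $\gamma$. The optimal plans can be chosen measurably in $Q$ and glued to $(Z,\hat Z)$ \cite{villani}. The conditional law of $W$ does not depend on $Q$, so $W$ is independent of $Q$. Finally
\[
\|Z-W\|_{L^2}\le\sqrt{0.091}+\sqrt{4.864}<2.51 .\qedhere
\]
\end{proof}

\end{document}
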